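\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}

\title{Modular invariance and finiteness of worldline towers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We classify the modular invariant towers of worldline oscillators. The masses are
arbitrary real numbers, and we allow any tower of periodic bosons, any tower with
finitely many fields at each charge, sums over twisted sectors, and isolated power-law
singularities in the partition function. Modular invariance forces the mass of every
uncancelled field to equal its charge. With a single sector the partition function is
then fixed by its singularities, and if there are none it is that of the string. It
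follows that the Borcherds towers proposed by Abel and Lewis have divergent vacuum
amplitudes. We construct instead, in every dimension, infinitely many bosonic towers
that are modular invariant and tachyon-free and have a finite one-loop vacuum amplitude.
We also show that suitably truncated towers have a Gross--Mende stationary point at every
scattering angle, which approaches that of the string exponentially fast.
\end{abstract}

\tableofcontents

\section{Introduction}

The subject of this paper is the freedom one has in giving a particle a tower of internal
oscillators while keeping its one-loop diagrams modular invariant. Such theories were
introduced by Abel and Lewis \cite{AL}. Working in the worldline formalism, they recovered
the closed string from a tower with integer masses, and then took the spectrum of the tower
as the definition of a wider class of theories. They wrote down towers with deformed
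masses, and found modular invariant towers without an evident geometry by using Borcherds
products \cite{Borcherds}. They also argued that a truncated tower retains the saddle point
of Gross and Mende \cite{GM}, to leading order at small angle. This leaves open which towers
are modular invariant, and whether any of them is actually finite. We will answer both
questions for a class of spectra that contains every tower of periodic bosons and every
tower with finitely many fields at each charge.

If the mass of each oscillator is assumed to equal its charge, the partition function is
holomorphically factorised and the problem belongs to the classical theory of modular
forms and their product expansions \cite{Borcherds,AKN,BKO}. The difficulty is to remove
that assumption. A general tower does not come from a two-dimensional field theory, so
there is no Virasoro algebra or unitarity bound to appeal to. Nor is modular invariance a
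strong constraint on a general discrete spectrum: invariant Virasoro spectra with integer
degeneracies can be built with a great deal of freedom, see \cite{HX} and the work of Chang,
Liu and Ma described there. Massive towers with good modular properties are also known
\cite{BGG,BBG}, but in those the mass transforms along with the torus. Here it is a fixed
parameter of the worldline action.

Our tool is harmonic analysis on the fundamental domain. The Rankin--Selberg method
\cite{Zagier} has long been used to constrain string spectra \cite{KS,Dienes,DMM,ADN}, and
the spectral decomposition has been applied to conformal field theories in \cite{BCFMP,BC}.
The closest argument to ours is that of Benjamin and Chang \cite{BC}, who obtain a crossing
equation for scalar operators from the functional equation of the Eisenstein series. We
apply these ideas to the \emph{logarithm} of the partition function, which counts single
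oscillators. Its Fourier modes turn out to be analytic at zero Schwinger time, and we will
see that for a modular function this is restrictive enough to determine the answer. To our
knowledge the resulting classification is new.

We proceed as follows. Section \ref{sec2} defines the towers and states the classification,
and section \ref{sec3} proves it. In section \ref{sec4} we decide which towers are finite
and construct an infinite family that are. Section \ref{sec5} treats the Gross--Mende
saddle at arbitrary angle. In section \ref{sec6} we discuss orbifold sectors, and show by
example that our restriction on the spectrum cannot be dropped.

\section{Towers and their partition functions}\label{sec2}

\subsection{General towers}

As in \cite{AL}, the worldline has Schwinger parameter $T$ and a $U(1)$ gauge field with
holonomy $A$. We write $\tau=A+iT\in\HH$ and $q=e^{2\pi i\tau}$. There are $d$ massless real
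fields (with $d=D-2$ in light-cone gauge) and a countable set of massive fields. A complex
boson of mass $f_i>0$ and charge $n_i\geq0$ has action proportional to
\begin{equation}
\int_0^1 dv\,\Big\{\frac1T\big|(\partial_v-2\pi i n_iA)X_i\big|^2+T(2\pi f_i)^2|X_i|^2\Big\}\;,
\end{equation}
and may be twisted by a phase $e^{2\pi ib_i}$ around the loop. Including fermions, the
one-loop partition function is
\begin{equation}\label{Z}
\cZ(\tau)~=~\mathcal N\,T^{-d/2}e^{-2\pi E_0T}\prod_i|1-x_i|^{-2c_i}\;,\qquad
x_i=e^{2\pi i(n_iA+b_i)-2\pi f_iT}\;.
\end{equation}
Here $\mathcal N>0$, and $c_i\neq0$ is the number of bosons minus the number of fermions
with given $(f_i,n_i,b_i)$. A real neutral field counts as one half, so $|c_i|\geq\frac12$.
The ground state energy $E_0$ is a free parameter, since we may add a worldline cosmological
constant, and $E_0<0$ signals a spacetime tachyon. The string has $f_i=n_i=1,2,\dots$,
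$c_i=d$, $b_i=0$ and $E_0=-d/12$, giving
\begin{equation}
\cZ_{\rm string}~=~e^{dU}\;,\qquad U~=~-\log\big(\sqrt T\,|\eta(\tau)|^2\big)\;.
\end{equation}

We assume that $\sum_i|c_i|e^{-2\pi f_iT}$ converges for large $T$, and call the infimum of
the positive $T$ for which it converges the Hagedorn time $T_H$. The charges are taken to
have a common denominator.\footnote{For an untwisted tower this follows from modularity as
defined below. Some shift $A\to A+h$ must be a symmetry, whereas a lightest field with
$hn_i\notin\ZZ$ would give a non-periodic term in $\log\cZ$ that nothing can cancel.}
Nothing is assumed about the relation between masses and charges. We need three further
definitions.

\paragraph{Modular towers:} A tower is \emph{modular} if it belongs to a finite set of
towers, the sectors, whose partition functions are permuted by $SL(2,\ZZ)$. This allows for
spin structures and orbifold twists. It is \emph{modular invariant} if there is one sector.

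\paragraph{Tame towers:} A tower is \emph{tame} if, at each charge, all but finitely many of
its fields are untwisted and have the same sign of $c_i$. Any tower of periodic bosons is
tame, and so is any tower with finitely many fields at each charge. All the towers
written down in \cite{AL} are of one of these two kinds.

\paragraph{Singularities:} If $T_H>0$ then $\cZ$ must be continued to smaller $T$ before we can
discuss modular transformations, as is already the case for Borcherds products. We call the
theory \emph{admissible} if one of the following holds for all its sectors:
\begin{enumerate}
\item $T_H=0$;
\item $\log\cZ$ extends real-analytically to $\HH$, apart from a closed discrete set of
points $p$ near which $\log\cZ+2\kappa_p\log|\tau-p|$ is real-analytic for some real
$\kappa_p\neq0$.
\end{enumerate}
The points $p$ are the singular points, and include the zeros of $\cZ$. An admissible theory
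without singular points is \emph{regular}.

\subsection{The classification}

We claim that \emph{if a modular theory is admissible and its sectors are tame, then in every
sector}
\begin{equation}\label{main}
\cZ~=~\big(\sqrt T\,|\eta|^2\big)^{-d}\,e^{H}\;,
\end{equation}
\emph{where $H$ is harmonic away from the singular points. The fields with $f_i\neq n_i$
cancel out of $\cZ$, and in an untwisted tower there are no such fields.}

For a single sector the answer is explicit. \emph{Every tame, admissible, modular invariant
tower has}
\begin{equation}\label{class}
\cZ~=~\mathcal N\big(\sqrt T\,|\eta|^2\big)^{-d}\prod_a|j(\tau)-j_a|^{-2\kappa_a}\;,\qquad
E_0~=~-\frac d{12}+2\sum_a\kappa_a\;,
\end{equation}
\emph{for finitely many distinct $j_a\in\mathbb C$ and real $\kappa_a$. In particular, if it
is regular then its partition function is that of the string.} Here $j$ is the Klein
invariant. The exponent at a point $p$ with $j(p)=j_a$ is $\kappa_p=e_a\kappa_a$, where
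$e_a=3$ for $j_a=0$, $e_a=2$ for $j_a=1728$, and $e_a=1$ otherwise.

For an untwisted tower \eqref{class} determines the spectrum. Define polynomials $J_k$ by the
standard expansion $j(\tau)-y=q^{-1}\exp(-\sum_{k\ge1}J_k(y)q^k/k)$ \cite{AKN,BKO}.
Comparing logarithms, the degeneracy $c(m)$ at $f=n=m$ obeys
\begin{equation}\label{cm}
\sum_{m|k}m\,c(m)~=~d\sum_{m|k}m+\sum_a\kappa_aJ_k(j_a)\;.
\end{equation}
Conversely, any data $(j_a,\kappa_a)$ for which these $c(m)$ are integers define a tame,
admissible, modular invariant tower.

As an illustration, take the plane-wave masses $\sqrt{m^2+\alpha^2}$ at fixed $\alpha>0$, or
the masses $\sqrt{m^2+m'^2}$ of a toroidal object, both considered in \cite{AL}. If the charge
is $m$ then mass and charge differ, while if the charge is set equal to the mass there is no
common denominator. So these towers cannot occur even as one sector of a tame, admissible,
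modular theory. Likewise no finite truncation of the string is modular invariant.

\section{Strings from modular invariance}\label{sec3}

We now prove these statements. The strategy is to subtract from $\log\cZ$ a function of the
form expected from \eqref{main}, and to show that the remainder is constant.

\subsection{Removing the singularities}

Choose an even common denominator $h_0$ for the charges of all the sectors, and let
$\Gamma\subset PSL(2,\ZZ)$ consist of the elements of $\Gamma(h_0)$ that fix every sector. It is
a torsion-free normal subgroup of finite index. All its cusps therefore have the same width
$h$, which is a multiple of $h_0$. Let $X$ be the compact Riemann surface obtained by adding
the cusps to $\Gamma\backslash\HH$.

Fix a sector. For $\gamma\in SL(2,\ZZ)$ the function $\cZ(\gamma\tau)$ has the form \eqref{Z},
with parameters $d_\gamma$ and $E_\gamma$ say. There are thus no singular points near the
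cusps, and only finitely many on $X$. In the local coordinate $q_h=e^{2\pi i\tau/h}$ at a cusp,
the terms linear in $T$ in $\log\cZ-\beta U$ add up to $h(E_\gamma+\beta/12)\log|q_h|$. We
choose the real number $\beta$ so that these coefficients, together with the coefficients
$-2\kappa_p$ at the singular points, sum to zero over $X$. On a compact Riemann surface this is
the condition for the existence of a real harmonic function $H$ with exactly those
logarithmic singularities. Define
\begin{equation}\label{W}
W~=~\log\cZ-\beta U-H\;,\qquad W^\gamma(\tau)=W(\gamma\tau)\;.
\end{equation}
Then $W$ is $\Gamma$-invariant and continuous on $\HH$. As $T\to\infty$, uniformly in $A$,
\begin{equation}\label{cusp}
W^\gamma~=~\tfrac12(\beta-d_\gamma)\log T+{\rm const}+O(e^{-\epsilon T})\;,\qquad \epsilon>0\;.
\end{equation}
The Fourier modes
\begin{equation}
W^\gamma_n(T)~=~\frac1h\int_0^hdA\;e^{-2\pi inA}\,W^\gamma(A+iT)\;,\qquad n\in h^{-1}\ZZ\;,
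\end{equation}
are real-analytic for $T>0$. Indeed if $T_H=0$ the series for $\log\cZ$ converges locally
uniformly for complex $T$ with ${\rm Re}\,T>0$, and in the other admissible case $W$ is itself
real-analytic.

\subsection{Counting the fields at each charge}\label{sec3.2}

We first show that the Fourier modes stay bounded as $T\to0$. Let
$y(\tau)=\max_{\gamma\in SL(2,\ZZ)}{\rm Im}\,\gamma\tau$, which is at most $\max(T,1/T)$. There
are only finitely many functions $W^\gamma$, so \eqref{cusp} gives
\begin{equation}\label{logbound}
|W^\gamma(\tau)|~\leq~C\big(1+\log_+y(\tau)\big)\;.
\end{equation}
Suppose that $T\leq1\leq Y$ and $y(A+iT)>Y$. Then $(cA-a)^2+c^2T^2<T/Y$ for some integers $a$
and $c\geq1$. This requires $c<(TY)^{-1/2}$ and $|A-a/c|<c^{-1}\sqrt{T/Y}$. There are at most
$c$ fractions $a/c$ modulo one, so the set of such $A\in[0,1]$ has length at most $2/Y$. Hence
$\int_0^1dA\,\log_+y\leq\int_1^\infty2\,dY/Y^2=2$, and every $W_n^\gamma$ is bounded for $T\leq1$.

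Now we use tameness, together with Landau's theorem \cite{HR}: a series
$\sum_ka_ke^{-\mu_kT}$ with $a_k\geq0$ and $\mu_k\to\infty$ is singular at the real point on its
abscissa of convergence. So if its sum continues analytically along the whole positive axis,
the series converges for all $T>0$. We drop the label $\gamma$, since the argument is the same
at each cusp.

For $n>0$ and large $T$, expanding the logarithm of \eqref{Z} gives
\begin{equation}\label{Wn}
W_n(T)~=~\sum_{k\geq1}\frac1k\sum_{i:\;n_i=n/k}c_i\,e^{2\pi ikb_i}\,e^{-2\pi kf_iT}\;-\;a_ne^{-2\pi nT}\;,
\end{equation}
where the last term comes from $\beta U+H$. Only finitely many $k$ contribute. Assume
inductively that there are finitely many fields at each positive charge below $n$. After
removing finitely many exponentials from \eqref{Wn} we are left with
$\pm\sum|c_i|e^{-2\pi f_iT}$, summed over all but finitely many fields of charge $n$. By Landau's
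theorem this converges for all $T>0$. It is bounded as $T\to0$, so $\sum|c_i|<\infty$. Since
$|c_i|\geq\frac12$, the number of fields of charge $n$ is finite.

For the neutral fields we have, at large $T$,
\begin{equation}\label{W0}
W_0(T)~=~\tfrac12(\beta-d)\log T+{\rm const}-\sum_{i:\;n_i=0}c_i\log\big|1-e^{2\pi ib_i-2\pi f_iT}\big|^2\;.
\end{equation}
Each logarithm in the sum is analytic for $T>0$. At $T=0$ it is analytic if the field is
twisted, and is $2\log T$ plus an analytic function if not. After removing finitely many fields,
the sum again expands into exponentials with coefficients of one sign. So it converges for all
$T>0$, and it is $O(\log1/T)$ as $T\to0$. Every remaining field contributes at least
$(1+o(1))\log(1/T)$ with the same sign, so there are finitely many of them. Thus near $T=0$ the
mode $W_0$ is a multiple of $\log T$ plus an analytic function, and the multiple vanishes
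because $W_0$ is bounded.

We conclude that \emph{every Fourier mode $W_n^\gamma(T)$ is analytic on $[0,\infty)$, including
the endpoint $T=0$}. This property and \eqref{cusp} are all that we need in order to show that
$W$ is constant.

\subsection{Neutral fields: a sum rule}

It is convenient to remove the growth in \eqref{cusp} by smoothing. Let
$\nabla^2=T^2(\partial_A^2+\partial_T^2)$ and let $\cK=e^{\nabla^2}$ be the heat operator on $\HH$
at unit time. It is convolution with a positive kernel of unit mass that has Gaussian decay in
the hyperbolic distance, and it commutes with $SL(2,\mathbb R)$. It fixes bounded harmonic
functions, and
\begin{equation}
\cK\,T^s=e^{s(s-1)}T^s\;,\qquad \cK\log T=\log T-1\;.
\end{equation}
So $(\cK-1)^2$ annihilates $1$ and $\log T$. Define the $\Gamma$-invariant function
\begin{equation}
V~=~(\cK-1)^2\,W\;.
\end{equation}
By \eqref{cusp} and \eqref{logbound}, the function $W^\gamma$ with its logarithmic and constant
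terms removed is bounded on all of $\HH$ by $C_MT^{-M}$, for each $M\geq1$. Since the kernel is
positive, $\cK$ preserves such bounds. Hence $V$ is bounded and decays faster than any power of
$T$ at every cusp.

Label the cusps by $\mathfrak a$, choosing one $\gamma$ for each, and let $\omega_k^{\mathfrak a}$ be
the Taylor coefficients of $W_0^{\mathfrak a}$ at $T=0$. The error in truncating this series
before order $M\geq1$ is $O(T^M)$ on the whole of $(0,\infty)$. This bound is also preserved by
$\cK$, so
\begin{equation}
V_0^{\mathfrak a}(T)~=~\sum_{2\leq k<M}\big(e^{k(k-1)}-1\big)^2\omega_k^{\mathfrak a}\,T^k+O(T^M)\;.
\end{equation}
The transform $R_{\mathfrak a}(s)=\int_0^\infty dT\,T^{s-2}V_0^{\mathfrak a}(T)$ is therefore
holomorphic for ${\rm Re}\,s>-1$. It extends meromorphically to all $s$, with residue
$(e^{k(k-1)}-1)^2\omega^{\mathfrak a}_k$ at $s=1-k$.

We now use the following facts about the Eisenstein series $\mathcal E_{\mathfrak a}(\tau,s)$ of
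$\Gamma$ \cite[chapters 3 and 6]{Iwaniec}. They continue meromorphically in $s$, with polynomial
growth at the cusps, and as a column vector they obey
\begin{equation}
\mathcal E(\tau,s)=\Phi(s)\,\mathcal E(\tau,1-s)\;,\qquad \Phi(s)\Phi(1-s)=1\;.
\end{equation}
Each entry of the scattering matrix $\Phi(s)$ is $\sqrt\pi\,\Gamma(s-\frac12)/\Gamma(s)$ times a
Dirichlet series that converges absolutely for ${\rm Re}\,s>1$. Unfolding shows that the integral
of $V\mathcal E_{\mathfrak a}$ over $\Gamma\backslash\HH$ is $h^{1-s}R_{\mathfrak a}(s)$, and hence
\begin{equation}
h^{1-2s}R(s)~=~\Phi(s)\,R(1-s)\;.
\end{equation}
The left side is regular at $s=k\geq2$. Taking the residue of the right side gives the sum rule
\begin{equation}\label{sumrule}
\sum_{\mathfrak b}\Phi_{\mathfrak{ab}}(k)\,\omega_k^{\mathfrak b}~=~0\;,\qquad k=2,3,\dots\;.
\end{equation}
For a single untwisted tower, $\omega_{2k}$ is proportional to the supertrace $\sum c_if_i^{2k}$
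over the neutral fields. So \eqref{sumrule} is a worldline relative of the spacetime supertrace
constraints of \cite{DMM}.

Up to gamma functions, $\det\Phi(s)$ is a Dirichlet series, and it is not identically zero. At
large real $s$ it is dominated by its first non-zero term, and so does not vanish. Thus
$\omega_k^{\mathfrak a}=0$ for all large $k$. By analyticity $W_0^{\mathfrak a}$ is then a polynomial
for all $T>0$, and by \eqref{cusp} it is a constant. We learn that $\beta=d_\gamma=d$ at every cusp,
that $W$ is bounded, and that $V_0^{\mathfrak a}=0$.

\subsection{Charged fields}

Since $V$ is bounded and has no zero mode at any cusp, it lies in the cuspidal subspace of
$L^2(\Gamma\backslash\HH)$. This is the direct sum of finite-dimensional eigenspaces of $-\nabla^2$,
spanned by Maass cusp forms \cite[chapter 4]{Iwaniec}. Let $V^\xi$ be the component of $V$ with
eigenvalue $\xi=\frac14-\nu^2$. For $n>0$ its Fourier modes at infinity are
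\begin{equation}\label{Maass}
V_n^\xi(T)~=~\alpha_n\sqrt T\,K_\nu(2\pi nT)\;.
\end{equation}
Whether $\nu$ is real or imaginary, $\int_0^1dT\,|K_\nu(2\pi nT)|^2/T$ diverges. So \eqref{Maass} is
square integrable with the measure $dT/T^2$ only if $\alpha_n=0$. We will show that it is square
integrable.

Let $\mathcal C$ be the cylinder $\HH/(\tau\sim\tau+h)$ with measure $dA\,dT/T^2$. By section
\ref{sec3.2} the function
\begin{equation}
W_n(T)\,e^{2\pi inA}-W_n(0)\,e^{2\pi in\tau}
\end{equation}
is $O(T)$ at small $T$ and decays exponentially at large $T$, so it lies in $L^2(\mathcal C)$. The
subtracted term is bounded and harmonic, and is annihilated by $\cK-1$. As $\cK$ commutes with
translations, it follows that $V_n(T)e^{2\pi inA}\in L^2(\mathcal C)$.

On both $L^2(\Gamma\backslash\HH)$ and $L^2(\mathcal C)$ the operator $\cK$ is self-adjoint with
spectrum in $[0,1]$. The polynomials $P_k(x)=(1-(x-e^{-\xi})^2)^k$ are bounded by one on this
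interval, and tend to zero except at $x=e^{-\xi}$, where they equal one. Therefore
$P_k(\cK)V\to V^\xi$ in $L^2(\Gamma\backslash\HH)$, and hence in $L^2$ on every compact subset of
$\mathcal C$. On the other hand the $n$th mode of $P_k(\cK)V$ is $P_k(\cK)(V_ne^{2\pi inA})$, whose
norm in $L^2(\mathcal C)$ is at most that of $V_ne^{2\pi inA}$. The same bound then holds for the
limit, and so $\alpha_n=0$.

Because $V^\xi$ is real its negative modes also vanish. Thus $V^\xi=0$ for every $\xi$, and
$(\cK-1)^2W=0$. Since $W\in L^2(\Gamma\backslash\HH)$ and $\cK$ is self-adjoint, this means that
$\cK W=W$, so $W$ is constant. Absorbing the constant into $H$, we have proved \eqref{main}.

\subsection{Reading off the spectrum}

At large $T$ the oscillator part of $dU+H$ contains only terms $e^{2\pi inA-2\pi|n|T}$ with
$n\neq0$. A field with $f_i\neq n_i$ contributes to $\log\cZ$ only terms that are \emph{not} of this
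form. An expansion in such exponentials is unique, so these fields cancel among themselves. In an
untwisted tower the leading term of a lightest such field could not be cancelled, so there are none.

Finally suppose there is one sector. Then $H=\log\cZ-dU$ is invariant under $SL(2,\ZZ)$, so it is a
function of $j$. The combination $H+2\sum_a\kappa_a\log|j-j_a|$ is harmonic away from finitely many
points of the $j$-plane and bounded near them, so it is harmonic everywhere. It grows at most like
$\log|j|$, and by Liouville's theorem it is constant. This proves \eqref{class}, with $E_0$ following
from $|j|\sim e^{2\pi T}$.

\section{Finiteness}\label{sec4}

Let us now ask when the one-loop vacuum amplitude
\begin{equation}
\Lambda~=~\int_{\mathcal F}\frac{dA\,dT}{T^2}\,\cZ(\tau)
\end{equation}
converges, where $\mathcal F$ is the usual fundamental domain. We take $d>0$. From \eqref{class}, a
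tame, admissible, modular invariant tower has finite $\Lambda$ if and only if
\begin{equation}\label{finite}
\sum_a\kappa_a~\geq~\frac d{24}\qquad\text{and}\qquad e_a\kappa_a<1\quad\text{for all }a\;.
\end{equation}
The first condition removes the tachyon and the second makes the singularities integrable. In
particular, such a tower can be tachyon-free only if $\cZ$ is infinite somewhere in $\mathcal F$.

\subsection{Borcherds towers and the Hagedorn time}

Suppose that $\cZ=T^{-k}|\Psi|^{-2}$, with $\Psi$ a meromorphic modular form of weight $k>0$ for a
character of $SL(2,\ZZ)$. This covers the positive weight Borcherds products of \cite{AL}. Here
$e_a\kappa_a$ is the order of $\Psi$ at the corresponding point, which is an integer. The second
condition in \eqref{finite} then forces all $\kappa_a\leq0$, contradicting the first. So \emph{none of
these towers is finite}. The two examples $T^{-6}|E_6|^{-2}$ and $T^{-4}|E_4|^{-2}$ of \cite{AL} have no
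tachyon, but diverge logarithmically at $\tau=i$ and $\tau=e^{2\pi i/3}$ respectively.

For bosons there is a bound that needs no assumption about the type of singularity. Consider a tower
of periodic bosons with integer charges, and suppose that $\cZ(-1/\tau)=\cZ(\tau)$ wherever both
products converge. Then
\begin{equation}\label{Hag}
\text{either the tower is the string, or}\quad T_H\geq1\;.
\end{equation}
To see this, suppose that $0<T_H<1$. The oscillator part of $\log\cZ(iT)$ is a sum of exponentials
with positive coefficients, so by Landau's theorem it is singular at $T_H$. But it agrees with the
expression obtained from $\log\cZ(i/T)$ for $T_H<T<1/T_H$, and the latter is analytic at $T=T_H$. This
is a contradiction. Hence $T_H<1$ implies $T_H=0$, in which case the tower is regular and
\eqref{class} applies. The bound is attained by the $E_6$ tower, whose highest singular points have $T=1$.

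\subsection{Finite towers in every dimension}\label{sec4.2}

A finite tower therefore needs fractional exponents $e_a\kappa_a$. It is not obvious that these are
compatible with positive integer degeneracies, but they are. With $\Delta=\eta^{24}$, define
\begin{equation}
\Psi_r~=~E_6^2-144\,r\,\Delta~=~\Delta\,(j-1728-144\,r)\;,\qquad r=0,1,2,\dots\;,
\end{equation}
and for any set $S$ of $d$ distinct non-negative integers let
\begin{equation}\label{ZS}
\cZ_S~=~T^{-d/2}\prod_{r\in S}|\Psi_r|^{-1/12}\;.
\end{equation}
This has the form \eqref{class} with $d$ exponents $\kappa_a=1/24$. It is modular invariant, has $E_0=0$,
and satisfies \eqref{finite}. It remains to show that it comes from a tower. Writing
$\Psi_r^{-1/24}=\prod_{m\geq1}(1-q^m)^{-c_r(m)}$, we need the $c_r(m)$ to be positive integers.

\paragraph{Integrality:} We use the congruence argument of Heninger, Rains and Sloane \cite{HRS}. Since
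$E_6=1-504\sum_m\sigma_5(m)q^m$ and $72$ divides $504$, we have $\Psi_r\in1+144\,q\ZZ[[q]]$. Now
\begin{equation}
(1+144x)^{-1/24}~=~\sum_{k\geq0}\frac{(-6)^k}{k!}\prod_{l=0}^{k-1}(1+24l)\;x^k
\end{equation}
has integer coefficients. The primes $2$ and $3$ each divide $k!$ at most $k$ times, and for any other prime
$p$ the binomial coefficients of the $p$-adic integer $-1/24$ are $p$-adic integers. Thus
$\Psi_r^{-1/24}\in1+q\ZZ[[q]]$. Solving order by order shows that the product exponents of any such series
are integers.

\paragraph{Positivity:} For commuting variables $y_a$ labelled by an alphabet, the unique factorisation
of words into Lyndon words $\mathsf w$ gives the Witt identity \cite{Reutenauer}
\begin{equation}\label{Witt}
\Big(1-\sum_ay_a\Big)^{-1}~=~\prod_{\mathsf w}(1-y_{\mathsf w})^{-1}\;,
\end{equation}
where $y_{\mathsf w}$ is the product over the letters of $\mathsf w$. Single letters are Lyndon words. So if
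the $a_m$ are non-negative integers, then $(1-\sum a_mq^m)^{-1}=\prod(1-q^m)^{-\ell(m)}$ with $\ell(m)\geq a_m$.
For $1/E_6$ this gives $\ell(m)\geq504\,\sigma_5(m)$. It follows that
$\Delta/E_6^2=q\prod(1-q^m)^{24-2\ell(m)}$ has non-negative integer coefficients. Applying \eqref{Witt} again to
the second factor of $\Psi_r^{-1}=E_6^{-2}(1-144r\Delta/E_6^2)^{-1}$, we obtain
\begin{equation}
c_r(m)~\geq~\ell(m)/12~\geq~42\,\sigma_5(m)\;.
\end{equation}

Hence \emph{in every dimension there are infinitely many towers of periodic bosons that are modular invariant,
have a massless ground state, and have finite $\Lambda$}. Their degeneracies are $c(m)=\sum_{r\in S}c_r(m)$.
For $d\leq11$ we may also take all $d$ factors to have $r=0$, since then $e_a\kappa_a=d/12<1$. This gives
\begin{equation}
\cZ~=~T^{-d/2}|E_6|^{-d/6}\;,\qquad c(m)/d~=~42,\;11949,\;4265002,\dots\;,
\end{equation}
which includes four spacetime dimensions.

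As with the Borcherds towers, these partition functions are defined for $T\leq T_H$ by continuation, and
\eqref{Hag} shows that this cannot be avoided. The singularities also explain why there is no conflict with the
result that tachyon-free strings require spacetime fermions \cite{KS,Dienes}, which assumes that the sum over
states converges for all $T>0$.

\section{Softening at arbitrary angle}\label{sec5}

The towers \eqref{ZS} contain the string tower. If the vertex operators couple only to that part, the Green
function is the string one, and so is the Gross--Mende saddle of the plane wave factor. For truncated towers the
situation is less immediate, and we now treat it exactly.

Write the separation of two vertices as $z=\varphi+\tau v$, with $|v|\leq1$. If the $m$th field couples with
strength $\sqrt{w_m}$, the Green function of \cite{AL} truncated at level $N$ becomes
\begin{equation}
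G_N(\varphi,v)~=~\frac T2(v^2-|v|)+\sum_{m=1}^N\frac{w_m}{2\pi m}\sum_{k\in\ZZ}
\cos\!\big(2\pi m(\varphi+A(v-k))\big)\,e^{-2\pi mT|v-k|}\;.
\end{equation}
The exponent of the massless four-point plane wave factor is
$\mathcal S=\pi\alpha'\sum_{i<j}s_{ij}G_N(z_{ij})$. Here $s_{12}=s$, $s_{14}=t$ and $s_{13}=u$, with $t,u<0$ and
$s+t+u=0$. Gross and Mende place the vertices at $z_1=\frac12$, $z_2=\frac\tau2$, $z_3=\frac{1+\tau}2$ and $z_4=0$.

There is an obstruction to doing the same with a sharp truncation. Near $v=0$ the non-smooth part of $G_N$ is
\begin{equation}
-\frac T2|v|\Big(1+2\sum_{m=1}^Nw_m\cos2\pi m(\varphi+Av)\Big)+O(|v|^3)\;.
\end{equation}
If all $w_m=1$ the bracket equals $(-1)^N$ at $z=\frac12$, so this half-period lies on a kink. We remove it by taking
$w_N=\frac12$ and $w_m=1$ for $m<N$. The bracket then vanishes to second order, and $G_N$ is differentiable at all
three half-periods. Since $G_N$ is even and periodic its gradient vanishes there, so $\mathcal S$ is stationary in the
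vertex positions. The symmetry $(\varphi,A)\to(-\varphi,-A)$ makes it stationary in $A$ at $A=0$. What remains is
\begin{equation}\label{SN}
\frac{\mathcal S}{2\pi\alpha'}~=~t\Big(\frac T8+\sum_{m\leq N}\frac{(-1)^mw_m}{2\pi m}\tanh\frac{\pi mT}2\Big)
+u\sum_{m\leq N,\;m\;{\rm odd}}\frac{w_m}{\pi m\sinh\pi mT}\;.
\end{equation}
For the full tower, $N=\infty$, the theta function form of the Green function gives
$\mathcal S=-\frac{\alpha'}4(t\log\lambda+u\log(1-\lambda))$ with $\lambda=\vartheta_2^4/\vartheta_3^4$ evaluated at $iT$.
This is stationary at the Gross--Mende point $\lambda(iT_\infty)=-t/s$.

Exchanging $z_1$ and $z_2$ if necessary, we may assume that $\rho=u/t\geq1$. We claim that \emph{for every even
$N\geq2$ and every angle, \eqref{SN} has exactly one stationary point $T_N>3/4$, and}
\begin{equation}\label{GMbound}
|T_N-T_\infty|~<~6\Big(\frac t{16u}\Big)^N\;.
\end{equation}
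Thus two internal modes already locate the string saddle to within $0.024$ at all angles.

To prove this, let $x=e^{-\pi T}$. The stationarity condition is $B_N=\rho\,C_N$, where
\begin{equation}
B_N=1+2\sum_{m\leq N}(-1)^mw_m\,{\rm sech}^2\frac{\pi mT}2\;,\qquad
C_N=16\sum_{m\leq N,\;m\;{\rm odd}}\;\sum_{k\;{\rm odd}}k\,x^{mk}\;.
\end{equation}
The following estimates hold for $T\geq3/4$, where $x<0.095$, and include $N=\infty$. First, the alternating terms of
$B_N$ decrease in size, so $0.36<B_N\leq1$. The terms of $dB_N/dT$ also alternate and decrease, because
$y\sinh y/\cosh^3y$ is decreasing for $y\geq3\pi/8$. Hence $B_N$ is increasing. Second, $16x\leq C_N\leq17x$ and
$-dC_N/dT\geq16\pi x$.

The function $B_N-\rho C_N$ is therefore strictly increasing. It is negative at $T=3/4$, where $16x>1$, and tends to one
as $T\to\infty$, so it has a unique zero. At that zero $0.36/17<\rho x\leq1/16$. Between $T_N$ and $T_\infty$ its slope is
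thus at least $16\pi\rho x>1$. Finally, at $T=T_\infty$ the omitted terms obey
\begin{equation}
|B_N-B_\infty|\leq{\rm sech}^2\frac{\pi NT}2\leq4x^N\;,\qquad
\rho\,|C_N-C_\infty|\leq17\rho\,x^{N+1}\leq\tfrac{17}{16}x^N\;,
\end{equation}
and \eqref{GMbound} follows from $x\leq1/(16\rho)$.

This is a statement about the exponent of the integrand. We do not claim to have found the asymptotics of the integrated
amplitude, which even for the string involves infinitely many complex saddles \cite{BEM}.

\section{Generalisations}\label{sec6}

\paragraph{Orbifold sectors:} Suppose that a regular, tame, modular theory has sectors that are invariant under some
$\Gamma(h)$. By \eqref{main}, the function $H$ is fixed up to a constant by its logarithmic coefficients at the cusps, which
sum to zero. The divisors of the Siegel functions of level $h$ span the space of such coefficients
\cite[chapter 2]{KL}. The modulus of a Siegel function is $|\vartheta/\eta|$, for a theta constant $\vartheta$ with rational
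characteristics. Each sector is therefore a constant times $\cZ_{\rm string}$ times a product of real powers of the factors
$|\vartheta/\eta|$. These are the familiar determinants of twisted free fields on a torus, which here have been derived
without assuming a worldsheet.

\paragraph{Towers that are not tame:} Tameness cannot be dropped. Consider the lattice sum
\begin{equation}
\Theta_L(\tau)~=~\sum_{m,m'\in\ZZ}x_{m,m'}\;,\qquad x_{m,m'}=e^{2\pi imm'A-\pi T(m^2/L^2+m'^2L^2)}\;,
\end{equation}
for $1\leq L^2\leq2$. By Poisson summation $\sqrt T\,\Theta_L$ is modular invariant. With
$\theta(y)=\sum_ke^{-\pi yk^2}$, we have for $T\geq\sqrt3/2$
\begin{equation}\label{thetabound}
\sum_{(m,m')\neq0}|x_{m,m'}|~\leq~\theta(\sqrt3/4)\,\theta(\sqrt3/2)-1~<~1\;.
\end{equation}
So $\Theta_L$ is positive on $\mathcal F$, and hence everywhere. Applying \eqref{Witt} with $y=-x$ to the alphabet of non-zero
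pairs $(m,m')$ gives
\begin{equation}\label{wild}
\cZ~=~\big(\sqrt T\,\Theta_L\big)^{-d}~=~T^{-d/2}\prod_{\mathsf w}\big(1-(-1)^{|\mathsf w|}x_{\mathsf w}\big)^{-d}\;,
\end{equation}
where $|\mathsf w|$ is the length of the word. By \eqref{thetabound} the product converges absolutely throughout $\mathcal F$.
The symmetry $m\to-m$ pairs the charged factors into complex fields, so \eqref{wild} is of the form \eqref{Z}. It can be read
as a tower of periodic and antiperiodic bosons or, using $(1+x)^{-1}=(1-x)/(1-x^2)$, as an untwisted tower of bosons and
fermions. It is regular and modular invariant, has finite $\Lambda$, and contains neutral fields whose masses vary
continuously with $L$. Thus both parts of the definition of tameness are needed.

\section{Conclusions}

We have shown that in a tame worldline tower the relation between mass and charge that characterises a string is a
consequence of modular invariance. What remains free, for a single sector, is the position and strength of finitely many
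singularities in the fundamental domain. Without singularities one has the string and its tachyon. With singularities of
integer order one has the towers built from modular forms, whose vacuum amplitudes diverge. Fractional orders give what was
sought in \cite{AL}: towers other than the string that are modular invariant and have a finite one-loop vacuum amplitude.

All of these results concern one loop. We have not shown that the finite towers define unitary theories, or that they extend
to higher loops. Nor have we classified singularities other than isolated powers, beyond the bound \eqref{Hag}. The example
\eqref{wild} shows that there are further solutions once infinitely many bosons and fermions share a charge. It would be
interesting to know whether any solution of that kind can have $T_H=0$, a question to which the methods of \cite{HX} may be
suited.

\end{document}
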